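\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{maint}{Main Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ov}{\overline}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\overline\partial}}
\newcommand{\lra}{\longrightarrow}

\title{A short proof of Cirici's theorem on non-Kähler surfaces}
\author{Claude}
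\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirici showed that the real Malcev Lie algebra of a compact non-Kähler surface has an explicit presentation depending only on the first Betti number, and that Massey products of four or more classes of degree one are trivial. We give a short proof that uses neither dg-algebra models nor the classification of surfaces. It also yields the presentation over the rationals.
\end{abstract}

\maketitle

\section{Introduction}

Compact Kähler manifolds are formal \cite{DGMS}, so their Massey products are trivial and their Malcev Lie algebras are quadratically presented. Both properties can fail on a compact complex surface with no Kähler metric. By \cite{Buc,Lam}, these are exactly the surfaces with odd first Betti number $b^1$. Cirici \cite{Cir} determined what happens for them. Write $\Gamma_1=\pi_1(S)$ and $\Gamma_{i+1}=[\pi_1(S),\Gamma_i]$.

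\begin{maint}[Cirici]
Let $S$ be a compact non-Kähler complex surface, with $b^1=2k+1$.
\begin{enumerate}
\item Every Massey product of $n\geq 4$ classes in $H^1(S)$ which is defined contains zero.
\item The bigraded nilpotent Lie algebra of $(\pi_1(S)/\Gamma_4)\otimes\RR$ determines the real Malcev completion of $\pi_1(S)$.
\item The real Malcev Lie algebra of $\pi_1(S)$ is presented by generators $X_1,Y_1,\dots,X_k,Y_k,Z$ and the relations
\begin{equation}\label{relations}
[Z,X_i]=[Z,Y_i]=0,\qquad \sum_{j=1}^k[[X_j,Y_j],X_i]=\sum_{j=1}^k[[X_j,Y_j],Y_i]=0\qquad(1\leq i\leq k).
\end{equation}
\end{enumerate}
\end{maint}

The aim of this note is a simpler proof. It shows as well that (2) and (3) hold over $\QQ$, a point left open in \cite{Cir}.

The original proof decomposes the double complex of forms, computes products in Bott--Chern cohomology, builds a zigzag of $1$-quasi-isomorphisms to a finite dg-algebra, and concludes with weights and Koszul duality. It rests on the non-vanishing of a certain $2$-form $x\wedge\theta$. For this, \cite[Lemma 3.2]{Cir} appeals to Kodaira's classification and asks for a direct argument. Another route, suggested in \cite{Cir}, passes through the classification and Belgun's Vaisman metrics \cite{Bel}.

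Our strategy is to compare $S$ with a manifold whose fundamental group is known. We first prove $x\wedge\theta\neq0$ directly, by the maximum principle and Stokes' theorem (Lemma \ref{key}). When $b^1>1$, this says that a certain smooth map
\[F\colon S\lra N\times\TT\]
has non-zero degree. Here $\TT=\RR/\ZZ$, and $N$ is a non-trivial circle bundle over a curve of genus $k$. Poincaré duality and a classical theorem of Stallings then identify the Malcev Lie algebras of the two manifolds. The presentation (3) is read off from $\pi_1(N)$, and (1) and (2) follow because its relations are homogeneous of degree at most three.

The closest work on the geometric side is that of Ornea, Verbitsky and Vuletescu. Lemma \ref{basic} is contained in \cite[Section 2]{OVV}. Lemmas \ref{key} and \ref{rational} are proved for surfaces without curves in \cite[Theorem 2.14, Corollary 2.15]{OVV}, and we follow their deduction of the second from the first. The way a meromorphic function is produced in Lemma \ref{key} goes back, as we recall it, to Kodaira's study of surfaces of algebraic dimension zero \cite{Kod}. The target of $F$ is suggested by \cite[Remark 4.4]{Cir}. On the algebraic side, the Malcev Lie algebra of $N$ is known \cite{SW,PS}, and \cite{Suc} has related vanishing results for Massey products. We prove what we need by the arguments of Massuyeau \cite{Mas} and Dwyer \cite{Dwy}. Our contribution is the proof of Lemma \ref{key} for all surfaces, and the use of $F$ in place of a model.

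\section{Forms on compact non-Kähler surfaces}

Let $S$ be a compact connected complex surface with $b^1=2k+1$, and let $\Omega^1$ be its space of holomorphic $1$-forms. We use two textbook facts, both independent of the classification (see \cite[Section IV.2]{BHPV}, and Theorem IV.2.14 there for the second).
\begin{itemize}
\item[(A)] Holomorphic $1$-forms are closed, $\dim\Omega^1=k$ and $\dim H^{0,1}_\delb=k+1$.
\item[(B)] The intersection form is negative definite on the de Rham classes of closed real $(1,1)$-forms.
\end{itemize}
Let $V=\{\operatorname{Re}y : y\in\Omega^1\}$, a real vector space of dimension $2k$. A primitive of an element of $V$ is pluriharmonic, hence constant. So we may regard $V$ as a hyperplane in $H^1(S;\RR)$.

Until the end of Section \ref{secmodel} we assume $k\geq1$, fix $0\neq x\in\Omega^1$, and put $\beta=\ii\,x\wedge\ov x$.

\begin{lemm}\label{basic}
We have $y\wedge y'=0$ for all $y,y'\in\Omega^1$, and $u\wedge v$ is exact for all $u,v\in V$. Moreover $\beta=d\theta$ for a smooth $(1,0)$-form $\theta$.
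\end{lemm}

\begin{proof}
The closed real $(1,1)$-form $\ii\,y\wedge\ov y$ has square zero, so it is exact by (B). Hence $\int_S y\wedge y'\wedge\ov{y\wedge y'}=0$, which forces $y\wedge y'=0$. It follows that $u\wedge v$ has type $(1,1)$. It is closed with square zero, so it is exact by (B).

The kernel of the map $H^1(S;\CC)\to H^{0,1}_\delb$, $[\alpha]\mapsto[\alpha^{0,1}]$, consists of classes of closed $(1,0)$-forms, and these are holomorphic. By the dimensions in (A), the map is onto. Now write $\beta=d\alpha$. Then $\delb\alpha^{0,1}=0$, so some closed form has the same $(0,1)$-part as $\alpha$. Subtracting it from $\alpha$ gives $\theta$.
\end{proof}

Write $\theta=\eta+\ii\gamma$ with $\eta$ and $\gamma$ real. Since $\beta$ is real and $x\wedge\Omega^1=0$, we have
\begin{equation}\label{rules}
d\eta=\beta,\qquad d\gamma=0,\qquad \beta\wedge V=0.
\end{equation}

\section{Products in degree one}

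The following lemma is the main step.

\begin{lemm}\label{key}
The form $x\wedge\theta$ is not identically zero.
\end{lemm}

\begin{proof}
Suppose it is. Then $\theta=gx$ for a smooth function $g$ on the dense open set $U=\{x\neq0\}$. On any coordinate ball of $S$, write $x=dz$ with $z$ a holomorphic function. The $(1,0)$-form $\theta+\ii\,\ov z\,dz$ is closed, hence holomorphic. On $U$ it equals $h\,dz$, where
\[h=g+\ii\,\ov z.\]
So $h$ is meromorphic on the ball and $dh\wedge dz=0$. Therefore $dh=\varphi\,dz$ with $\varphi$ meromorphic, and $d\varphi\wedge dz=0$. Since $\varphi x=\del g$ on $U$, these local functions glue to a meromorphic function $\varphi$ on $S$ with $d\varphi\wedge x=0$.

Assume first that $\varphi$ is constant. On each ball $g=\varphi z-\ii\,\ov z+\mathrm{const}$, so $g$ extends to a pluriharmonic function on $S$. By the maximum principle $g$ is constant, which contradicts $\delb g=-\ii\,\ov x$.

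Assume now that $\varphi$ is not constant. After blowing up and pulling back $x$ and $\theta$, we may take $\varphi$ to be a holomorphic map to $\mathbb{P}^1$. Its Stein factorization is a map $f\colon S\to C$ with connected fibres onto a compact Riemann surface. Over the set $C^\circ$ of regular values, $f$ is a smooth fibre bundle. The forms $x$ and $\theta$ vanish on its fibres, because they are multiples of $d\varphi$ on a dense set. Thus vertical vectors contract to zero with both $\theta$ and $d\theta=\ii\,x\wedge\ov x$. It follows that $\theta=f^*\theta_0$ over $C^\circ$, for a $1$-form $\theta_0$ such that $d\theta_0$ is non-negative and not identically zero.

Let $s$ be a coordinate on $C$ centred at one of the finitely many critical values. Choose a small holomorphic disc $\sigma$ in $S$ which is centred on the corresponding fibre and is not contained in it. We may parametrize it so that $s(f(\sigma(t)))=t^m$ with $m\geq1$. Since $\theta$ is smooth on all of $S$,
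\[\int_{|s|=\varepsilon}\theta_0=\frac1m\int_{|t|=\varepsilon^{1/m}}\sigma^*\theta\lra0\qquad\text{as }\varepsilon\to0.\]
Stokes' theorem now gives $\int_{C^\circ}d\theta_0=0$, a contradiction.
\end{proof}

Any non-zero $y\in\Omega^1$ is a nowhere vanishing multiple of $x$ on a dense open set, so $y\wedge\theta\not\equiv0$ as well. Since $\ii\,\theta\wedge\ov\theta=2\,\eta\wedge\gamma$, we obtain
\begin{equation}\label{positive}
\int_S\ii\,y\wedge\ov y\wedge\eta\wedge\gamma=\frac12\int_S y\wedge\theta\wedge\ov{y\wedge\theta}>0.
\end{equation}

\begin{lemm}\label{rational}
We have $H^1(S;\RR)=V\oplus\RR[\gamma]$, and the subspace $V$ is defined over $\QQ$.
\end{lemm}

\begin{proof}
Let $0\neq u\in V$, and choose $v\in V$ with $y=u+\ii v\in\Omega^1$. Then $\int_S u\wedge v\wedge\eta\wedge\gamma>0$ by \eqref{positive}. The form $v\wedge\eta$ is closed by \eqref{rules}, so $u\wedge\gamma$ is not exact.

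On the other hand, the cup product vanishes on $V\times V$ by Lemma \ref{basic}. Hence $[\gamma]\notin V$, and the kernel of the cup product $\Lambda^2H^1(S;\RR)\to H^2(S;\RR)$ is exactly $\Lambda^2V$. This kernel is defined over $\QQ$. As $\dim V\geq2$, its contractions with linear forms span $V$, so $V$ is defined over $\QQ$ too.
\end{proof}

\section{A geometric model for non-Kähler surfaces}\label{secmodel}

\begin{theo}\label{model}
Let $S$ be a compact complex surface with $b^1=2k+1>1$. There is a principal circle bundle $N$ with non-zero Euler number over a compact Riemann surface of genus $k$, and a smooth map $F\colon S\to N\times\TT$ of non-zero degree.
\end{theo}

\begin{proof}
\underline{The curve.} Since $V$ is defined over $\QQ$, the periods of holomorphic $1$-forms form a lattice $\Lambda$ in $(\Omega^1)^*\cong V^*$. Integration defines the Albanese map $S\to(\Omega^1)^*/\Lambda$. It is holomorphic and non-constant, and it has rank at most one by Lemma \ref{basic}. So its image is a compact curve, and it factors through a surjection $f\colon S\to C$ onto the normalization of that curve. By construction, every element of $\Omega^1$ is the pull-back of a holomorphic form on $C$. Thus $C$ has genus $k$, and $\beta=f^*\beta_C$ for a $2$-form $\beta_C$ with $\int_C\beta_C>0$.

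\underline{The map.} As $\beta$ is exact, $f^*$ kills $H^2(C;\RR)$. It therefore kills a non-zero class in $H^2(C;\ZZ)$. Let $p\colon N\to C$ be the principal circle bundle with this Euler class. Its pull-back to $S$ is trivial, so $f$ lifts to a smooth map $\tilde f\colon S\to N$. Next, choose a closed $1$-form $\tau$ on $S$ with integral periods and $[\tau]\notin V$. Integrating it gives $q\colon S\to\TT$ with $q^*dt=\tau$. Put $F=(\tilde f,q)$.

\underline{The degree.} The Euler class spans $H^2(C;\RR)$ and vanishes on $N$, so $p^*\beta_C=d\alpha$ for a $1$-form $\alpha$ on $N$. By Lemma \ref{rational}, $[\tau]=c[\gamma]+[u]$ with $c\neq0$ and $u\in V$. Then
\[\int_SF^*(p^*\beta_C\wedge\alpha\wedge dt)=\int_S\beta\wedge\tilde f^*\alpha\wedge\tau=\int_S\beta\wedge\eta\wedge\tau=c\int_S\beta\wedge\eta\wedge\gamma.\]
The second equality holds because $\tilde f^*\alpha-\eta$ is closed and $\beta\wedge\tau$ is exact. The third holds because $\beta\wedge\eta$ is closed and $\beta\wedge u=0$. The last integral is non-zero by \eqref{positive}, so $\deg F\neq0$.
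\end{proof}

\section{Gradings on Malcev Lie algebras}

Let $\KK$ be $\QQ$ or $\RR$. The Malcev Lie algebra $\fm(G)$ of a finitely generated group $G$ is the inverse limit of the nilpotent Lie algebras of $(G/\Gamma_iG)\otimes\KK$; see \cite[Appendix A]{Qui} or \cite{SW}. For each finite-dimensional nilpotent Lie algebra $\fn$ over $\KK$, homomorphisms $G\to\exp\fn$ correspond naturally to continuous homomorphisms $\fm(G)\to\fn$. In particular, taking logarithms turns a finite presentation of $G$ into a presentation of $\fm(G)$ as a complete Lie algebra. We use the following result of Stallings \cite[Theorem 7.3]{Sta}.
\begin{itemize}
\item[(C)] If a homomorphism of finitely generated groups is bijective on $H_1(-;\QQ)$ and surjective on $H_2(-;\QQ)$, then it is bijective on each $(\Gamma_i/\Gamma_{i+1})\otimes\QQ$, and hence on Malcev Lie algebras.
\end{itemize}
Since $H_2(M)\to H_2(\pi_1(M))$ is onto for every connected manifold $M$, it suffices to check these hypotheses on a map of manifolds.

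Let $\fg_k$ be the Lie algebra over $\KK$ with generators $X_i,Y_i,Z$ and relations \eqref{relations}. It is graded by bracket length, and a hat denotes completion for this grading. The relations say that $Z$ and $W=\sum_j[X_j,Y_j]$ are central.

\begin{lemm}\label{bundle}
For $N$ as in Theorem \ref{model}, we have $\fm(\pi_1(N\times\TT))\cong\widehat\fg_k$. In particular, $b^1(N\times\TT)=2k+1$.
\end{lemm}

\begin{proof}
For some integer $e\neq0$,
\[\pi_1(N)=\Big\langle a_1,b_1,\dots,a_k,b_k,c\ \Big|\ c\text{ central},\ \prod_ja_jb_ja_j^{-1}b_j^{-1}=c^e\Big\rangle.\]
Let $L$ be the completed free Lie algebra on $X_j=\log a_j$ and $Y_j=\log b_j$, and let $R\in L$ be the logarithm of the product of commutators. Eliminating $\log c=R/e$, we see that $\fm(\pi_1(N))$ is obtained from $L$ by making $R$ central. The factor $\TT$ adds a central generator $Z$. It thus suffices to find a continuous automorphism $\psi$ of $L$ with $\psi(W)=R$.

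We proceed degree by degree, as in \cite[Lemma 2.16]{Mas}. Start with $\psi=\mathrm{id}$; the Baker--Campbell--Hausdorff formula shows that $R-W$ has no terms of degree less than $3$. Suppose that the lowest term of $R-\psi(W)$ has degree $n+1\geq3$. Since $L$ is generated in degree one, this term can be written as $\sum_j([P_j,Y_j]+[X_j,Q_j])$, with $P_j$ and $Q_j$ of degree $n$. Adding $P_j$ to $\psi(X_j)$ and $Q_j$ to $\psi(Y_j)$ changes $\psi(W)$ by this term plus terms of higher degree. In the limit $\psi(W)=R$, and $\psi$ is invertible because it is the identity modulo brackets.
\end{proof}

We turn to Massey products on a closed connected manifold $M$, and take $\KK=\RR$. A \emph{defining system} for $a_1,\dots,a_n\in H^1(M;\RR)$ is a family of $1$-forms $A_{ij}$, for $1\leq i<j\leq n+1$ and $(i,j)\neq(1,n+1)$, such that
\[dA_{ij}=-\sum_{i<l<j}A_{il}\wedge A_{lj}\qquad\text{and}\qquad[A_{i,i+1}]=a_i.\]
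The Massey product $\langle a_1,\dots,a_n\rangle$ is the set of classes of the forms $-\sum_{l=2}^nA_{1l}\wedge A_{l,n+1}$, over all defining systems. It is \emph{defined} if this set is non-empty.

\begin{lemm}\label{massey}
If $\fm(\pi_1(M))\cong\widehat\fg_k$ and $n\geq4$, then $\langle a_1,\dots,a_n\rangle$ contains zero whenever it is defined.
\end{lemm}

\begin{proof}
We use the de Rham form of Dwyer's correspondence \cite{Dwy}. Let $\fu=\fu_1\oplus\dots\oplus\fu_n$ be the Lie algebra of strictly upper triangular matrices of size $n+1$, graded by superdiagonals. The classes $a_i$ are the entries of a class $a\in H^1(M;\fu_1)$. We view $a$ as a linear map to $\fu_1$ from $H_1(M;\RR)$, which is the degree one part of $\fg_k$. A defining system is a flat connection form with values in $\fu/\fu_n$ whose $\fu_1$-component represents $a$. The product contains zero exactly when there is such a form with values in $\fu$.

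For $\fn=\fu$ or $\fu/\fu_n$, a flat $\fn$-valued form has a holonomy homomorphism $\pi_1(M)\to\exp\fn$, given modulo commutators by the periods of its $\fu_1$-component. Every homomorphism arises in this way, because $\exp\fn$ is contractible and so the associated flat bundle is smoothly trivial. Hence the product is defined if and only if $a$ lifts to a Lie homomorphism $\fg_k\to\fu/\fu_n$. It contains zero if and only if $a$ lifts to a Lie homomorphism $\fg_k\to\fu$.

Let $\rho\colon\fg_k\to\fu/\fu_n$ lift $a$, and let $r$ be one of the relators in \eqref{relations}. It is homogeneous of degree $j\leq3<n$. The $\fu_j$-component of the equation $r(\rho(X_1),\dots,\rho(Z))=0$ reads $r(a(X_1),\dots,a(Z))=0$. So $a$ itself extends to a homomorphism $\fg_k\to\fu$.
\end{proof}

With complex matrices, the same proof covers complex cohomology classes.

\section{Main Theorem}

\begin{theo}
Let $S$ be a compact non-Kähler complex surface with $b^1=2k+1$, and let $\KK$ be $\QQ$ or $\RR$.
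\begin{enumerate}
\item Every Massey product of $n\geq4$ de Rham classes of degree one which is defined contains zero.
\item The bigraded nilpotent Lie algebra of $(\pi_1(S)/\Gamma_4)\otimes\KK$ determines the Malcev completion of $\pi_1(S)$ over $\KK$.
\item There is an isomorphism $\fm(\pi_1(S))\cong\widehat\fg_k$ over $\KK$.
\end{enumerate}
\end{theo}

\begin{proof}
We begin with (3). If $k=0$, apply (C) to a surjection $\pi_1(S)\to\ZZ$, and note that $\fm(\ZZ)=\KK=\fg_0$. If $k\geq1$, take the map $F\colon S\to N\times\TT$ of Theorem \ref{model}. It has non-zero degree, so by Poincaré duality it is surjective on rational homology. Both manifolds have first Betti number $2k+1$, so it is bijective on $H_1(-;\QQ)$. Now (C) and Lemma \ref{bundle} give (3).

Statement (1) follows from (3) and Lemma \ref{massey}.

For (2), give $X_i$ and $Y_i$ weight $-1$ and $Z$ weight $-2$, as in \cite{Cir}. The relations \eqref{relations} are homogeneous for both length and weight, so $\fg_k$ is bigraded. By (3), the Lie algebra $\fn$ of $(\pi_1(S)/\Gamma_4)\otimes\KK$ is the quotient of $\fg_k$ by all brackets of length at least four, and it inherits the bigrading. The relations have length two or three. So $\fg_k$ is recovered as the free Lie algebra on the length one part of $\fn$, modulo the ideal generated by the elements of length two and three that vanish in $\fn$. Completing gives $\fm(\pi_1(S))$, and with it the Malcev completion.
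\end{proof}

\end{document}
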